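\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mat}{\mathbb{R}^{m\times n}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\nm}[1]{\Vert #1\Vert}
\newcommand{\di}[1]{\langle #1\rangle}

\begin{document}

\title[Connectivity of exactly approximable matrices]{The set of exactly $\Phi$ approximable matrices is highly connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Phi(t)=o(t^{-n/m})$ be decreasing. We show that every continuous family of real $m\times n$ matrices with fewer than $\min\{m,n\}$ parameters has an arbitrarily small continuous perturbation all of whose members are exactly $\Phi$ approximable. Hence the set $Exact(\Phi)$ is $(\min\{m,n\}-2)$-connected, in particular path connected if $m,n\ge 2$, and it is dense in every topological submanifold of codimension $k<\min\{m,n\}$. On every $C^1$ submanifold of such codimension it has full packing dimension and at least the expected Hausdorff dimension, without any non-degeneracy assumption. We also determine, for every $k$, the best Diophantine exponent to which all $k$-parameter families can be perturbed. In particular, the set of badly approximable matrices is $(\min\{m,n\}-2)$-connected but not $(\min\{m,n\}-1)$-connected.
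\end{abstract}

\maketitle

{\footnotesize Math Subject Classification 2020: 11J13, 11J83, 11H06, 54F45}

\section{Introduction: Size and shape of sets of exact approximation}

Fix positive integers $m,n$. We write $\nm{.}$ for maximum norms and for the operator norms they induce, and $\di{x}$ for the distance from $x\in\R^m$ to $\Z^m$. Given $\Phi:\mathbb N\to(0,\infty)$, let $W(\Phi)$ consist of those $A\in\Mat$ for which
\[
\di{A\q}\le\Phi(\nm\q)
\]
has infinitely many solutions $\q\in\Z^n$. The sets of exactly $\Phi$ approximable and of $\Phi$ badly approximable matrices are
\[
Exact(\Phi)=W(\Phi)\setminus\bigcup_{c>1}W(\Phi/c)\quad\subseteq\quad Bad(\Phi)=W(\Phi)\setminus\bigcap_{c>1}W(\Phi/c).
\]
We always assume
\begin{equation}\label{eq:small}
\Phi(t)=o(t^{-n/m}),\qquad t\to\infty,
\end{equation}
and put $\tau=\liminf_{t\to\infty}-\log\Phi(t)/\log t\in[n/m,\infty]$. By Bovey and Dodson \cite{BD}, the Hausdorff dimension of these sets is at most
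\[
s(\tau)=(n-1)m+\frac{m+n}{1+\tau}.
\]

The study of $Exact(\Phi)$ goes back to Jarn\'ik \cite{Jar}. For decreasing $\Phi$, the bound $s(\tau)$ is attained if $m=n=1$ by Bugeaud \cite{Bug} and Bugeaud and Moreira \cite{BM}, and if $n=1$ by Bandi and de Saxc\'e \cite{BdS}. Schleischitz \cite{Sch}, extending \cite{KLWZ} by means of the variational principle \cite{DFSU}, showed that $Bad(\Phi)$ has dimension $s(\tau)$ for all $m,n$, and conjectured the same for $Exact(\Phi)$. The Hausdorff and Fourier dimensions of $Exact(\Phi)$ in the matrix setting are the subject of recent papers by He, Li and Wang \cite{HLW,HLW2}. See \cite{BF} for weights.

These results concern size. Their lower bounds come from Cantor sets, which say nothing about whether two exactly approximable matrices can be joined within $Exact(\Phi)$, or whether $Exact(\Phi)$ meets a given hypersurface. For $m=1$ the set avoids all rational hyperplanes and is totally disconnected. One might expect this in general, since the definition prescribes infinitely many approximation errors up to a factor $1+o(1)$, and these errors are very sensitive to changes of $A$. We show that the opposite is true once $m,n\ge2$.

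The closest results of this type known to us concern bounded orbits. Continuous families of bounded geodesics were constructed in negative curvature by Schroeder \cite{Schr} and in Teichm\"uller space by Leininger and Schleimer \cite{LS}, see also \cite{CH}. Hines \cite{Hin} exhibited circles of badly approximable complex numbers, which give special curves of badly approximable $2\times2$ matrices. We are not aware of an earlier connectivity theorem for badly or exactly approximable matrices.

\section{New results}

Our only regularity assumption is that for some $C_\Phi\ge1$
\begin{equation}\label{eq:R}\tag{R}
t/2\le \tilde t\le t\quad\Longrightarrow\quad \Phi(\tilde t)\ge \Phi(t)/C_\Phi .
\end{equation}
It holds for every decreasing $\Phi$, however fast the decay, and also under condition (C1) of \cite{Sch}. We write $\dim$ for covering dimension, and $\dim_H$, $\dim_P$ for Hausdorff and packing dimension. A \emph{parameter space} is a locally compact separable metric space. Our main result is

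\begin{theorem}\label{thm1}
Let $\Phi$ satisfy \eqref{eq:small} and \eqref{eq:R}, and let $Y$ be a parameter space with $\dim Y<\min\{m,n\}$. For any continuous maps $A:Y\to\Mat$ and $\varepsilon:Y\to(0,1]$ there is a continuous $A^*:Y\to\Mat$ such that
\[
\nm{A^*(y)-A(y)}\le\varepsilon(y)\quad\text{and}\quad A^*(y)\in Exact(\Phi)\qquad\text{for every } y\in Y.
\]
\end{theorem}

Recall that a non-empty space is $j$-connected if every continuous map to it from a sphere of dimension at most $j$ extends to the ball. Thus $0$-connected means path connected.

\begin{theorem}\label{thm2}
Let $\Phi$ be as in Theorem~\ref{thm1}.
\begin{itemize}
\item[(a)] The sets $Exact(\Phi)$ and $Bad(\Phi)$ are $(\min\{m,n\}-2)$-connected.
\item[(b)] $Exact(\Phi)$ meets every compact set $K\subseteq\Mat$ with $\dim K>mn-\min\{m,n\}$. In particular it is dense in every topological submanifold of codimension less than $\min\{m,n\}$.
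\end{itemize}
\end{theorem}

For example, if $m,n\ge2$, we may prescribe one entry as an arbitrary continuous function of the others and still find exactly approximable matrices. On differentiable manifolds we can say how many there are.

\begin{theorem}\label{thm3}
Let $\Phi$ be as in Theorem~\ref{thm1} and let $\mathcal M\subseteq\Mat$ be any $C^1$ submanifold of codimension $k<\min\{m,n\}$. Then
\[
\dim_H(Exact(\Phi)\cap\mathcal M)\ge s(\tau)-k,\qquad \dim_P(Exact(\Phi)\cap\mathcal M)=mn-k.
\]
\end{theorem}

The case $k=0$ of the first claim is the problem treated in \cite{BdS,HLW}, and we claim no novelty for it. By \cite[Theorem~8.1]{Fal}, the inequality is an equality for almost every translate of $\mathcal M$.

\begin{remark}\label{rem}
The number $\min\{m,n\}$ in Theorems~\ref{thm1}--\ref{thm3} cannot be increased if $m\le n$, nor if $m>n$ and $t^{n/(m-1)}\Phi(t)\to\infty$. See \S~\ref{sharp}. We do not determine the optimal range in the remaining case.
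\end{remark}

The proof of Theorem~\ref{thm1} rests on its analogue for Diophantine conditions, where our answer is complete. For real $\sigma\ge n/m$ let
\[
Dio(\sigma)=\Big\{A\in\Mat:\ \inf_{\q\ne0}\nm\q^{\sigma}\di{A\q}>0\Big\},
\]
so that $Dio(n/m)$ is the usual set of badly approximable matrices. With $a,b$ ranging over integers, put
\[
\kappa(\sigma)=\min\{\,b(m-a):\ 0\le a\le m,\ 0\le b\le n,\ b>\sigma a\,\}.
\]

\begin{theorem}\label{thm4}
Let $\sigma\ge n/m$. There is $c_0=c_0(m,n,\sigma)>0$ with the following property. If $Y$ is a parameter space with $\dim Y<\kappa(\sigma)$ and $A,\varepsilon$ are as in Theorem~\ref{thm1}, then some continuous $A^*:Y\to\Mat$ satisfies
\[
\nm{A^*(y)-A(y)}\le\varepsilon(y),\qquad \di{A^*(y)\q}\ge c_0\,\varepsilon(y)\nm\q^{-\sigma}
\]
for all $y\in Y$ and $\q\in\Z^n\setminus\{0\}$. The set $Dio(\sigma)$ is $(\kappa(\sigma)-2)$-connected but not $(\kappa(\sigma)-1)$-connected, and the bound on $\dim Y$ is optimal.
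\end{theorem}

We have $\kappa(n/m)=\min\{m,n\}$. Indeed, $b>an/m$ means $b/n+(m-a)/m>1$. So $b$ and $m-a$ are positive integers whose sum exceeds $\min\{m,n\}$, and their product is at least $\min\{m,n\}$. The pairs $(a,b)=(0,1)$ and $(m-1,n)$ give the values $m$ and $n$. Thus the badly approximable matrices form a path connected set precisely when $m,n\ge2$.

We outline the method. One can keep a single lattice out of the cusp by small corrections at successive scales, as in Schmidt's game \cite{Schm}. The corrections to be avoided form algebraic sets of codimension at least $\kappa(\sigma)$. In \S~\ref{tools} we show that such sets can be avoided continuously in a parameter, with a margin independent of the family. In \S~\ref{dio} we use a potential that loses nothing under these corrections, and obtain Theorem~\ref{thm4}. For exact approximation, we hand the role of the good approximation from one integer vector to another as $y$ moves. At most $\dim Y+1$ vectors are involved at any point, and $\dim Y<\min\{m,n\}$ lets us keep both their denominators and their errors linearly independent. This prevents cancellation, see \S~\ref{exact}.

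\section{Lattices, pencils and a selection lemma}\label{tools}

Let $d=m+n$ and $\sigma\ge n/m$, and write $z=(z^+,z^-)\in\R^m\times\R^n$. For $X\in\Mat$ and $Q\ge1$ put
\[
u(X)z=(z^++Xz^-,z^-),\qquad g(Q)z=(Q^\sigma z^+,Q^{-1}z^-),
\]
and
\[
\Lambda_A(Q)=g(Q)u(A)\Z^d=\{(Q^\sigma(A\q-\p),Q^{-1}\q):\ \p\in\Z^m,\ \q\in\Z^n\}.
\]
Denoting by $\lambda_1$ the least norm of a non-zero lattice vector, we have
\begin{equation}\label{eq:conj}
\Lambda_{A+Q^{-1-\sigma}X}(Q)=u(X)\Lambda_A(Q),\qquad \lambda_1(\Lambda_A(Q))\ge Q^{-1}.
\end{equation}
Letting $Q$ decrease to $\nm\q/\lambda$ shows that
\begin{equation}\label{eq:level}
\inf_{Q\ge T}\lambda_1(\Lambda_A(Q))\ge\lambda\quad\Longrightarrow\quad \nm\q^\sigma\di{A\q}\ge\lambda^{1+\sigma}\ \text{ for }\nm\q\ge\lambda T.
\end{equation}

Let $|.|$ be the Euclidean norm on the exterior powers of $\R^d$. A wedge product of $a$ standard basis vectors of $\R^m$ and $b$ of $\R^n$ is said to have type $(a,b)$. The map $g(Q)$ multiplies it by $Q^{\sigma a-b}$. Let $\pi$ be the orthogonal projection to the span of those with $\sigma a\ge b$. Then
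\begin{equation}\label{eq:pi}
|\pi g(Q)w|\ge|\pi w|,\qquad Q\ge1.
\end{equation}
The sets in the next lemma are pencils in the sense of \cite{ABRS}.

\begin{lemma}\label{codim}
For decomposable $w\ne0$, the algebraic set $Z(w)=\{X:\pi u(X)w=0\}$ has codimension at least $\kappa(\sigma)$ in $\Mat$.
\end{lemma}

\begin{proof}
Let $w$ represent the subspace $V$ of dimension $j$. Let $a$ be the rank of the map $V\to\R^m$, $z\mapsto z^++Xz^-$, and $b=j-a\le n$. Completing a basis of the kernel to a basis of $V$, we see that $u(X)w$ has a non-zero component of type $(a,b)$. Hence $b>\sigma a$ if $X\in Z(w)$.

Put $V_0=V\cap(\R^m\times0)$. Then $a-\dim V_0$ is the rank of the induced map $V/V_0\to\R^m/V_0$. As $z\mapsto z^-$ is injective on $V/V_0$, the induced map is an affine and surjective function of $X$. So the set of $X$ with given $a$ is empty or has codimension $(j-a)(m-a)=b(m-a)$.
\end{proof}

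We use covering dimension through the following result, see \cite[Theorem~3.2.4]{Eng}.

\begin{theorem}[Ostrand]\label{ostrand}
Every open cover of a metric space $Y$ with $\dim Y\le k$ is refined by an open cover $\mathcal U_1\cup\dots\cup\mathcal U_{k+1}$ in which each $\mathcal U_i$ consists of pairwise disjoint sets.
\end{theorem}

When applying it, we write $O_i$ for the union of $\mathcal U_i$, and $(\theta_i)$ for a partition of unity with $\operatorname{supp}\theta_i\subseteq O_i$.

The next lemma is in the spirit of Uspenskij's selection theorem \cite{Usp}. The point is that $\eta$ depends neither on $Y$ nor on any modulus of continuity.

\begin{lemma}\label{select}
Let $k<\kappa(\sigma)$ and $N\ge1$. There is $\eta=\eta(m,n,\sigma,N)\in(0,1]$ with the following property. Let $Y$ be a metric space with $\dim Y\le k$, and let $(Y_\omega)$ be a locally finite family of closed subsets such that each point lies in at most $N$ of them. Let $w_\omega$ be a continuous map from $Y_\omega$ to the non-zero decomposable multivectors. Then there is a continuous $X:Y\to\Mat$ with $\nm{X}\le1$ and
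\[
|\pi u(X(y))w_\omega(y)|\ge\eta\,|w_\omega(y)|\qquad\text{whenever }y\in Y_\omega .
\]
\end{lemma}

\begin{proof}
We may assume that the $w_\omega$ take values in the compact set $\mathcal D$ of decomposable multivectors of norm one. For compact $S\subseteq\Mat$ put $F(w,S)=\min_{X\in S}|\pi u(X)w|$, and $F(w,\emptyset)=\infty$. We first construct finite subsets $\mathcal P_1,\dots,\mathcal P_{k+1}$ of the unit ball of $\Mat$ and numbers $1=\eta_0\ge\eta_1\ge\dots\ge\eta_{k+1}>0$, without reference to $Y$.

At step $i$, let $\mathcal S_i$ be the finite collection of convex hulls of at most $i-1$ points of $\mathcal P_1\cup\dots\cup\mathcal P_{i-1}$, the empty set included. Call $P$ \emph{$i$-good for $w$ with margin $\eta'$} if
\[
F(w,\operatorname{conv}(S\cup\{P\}))>\eta'\qquad\text{for all }S\in\mathcal S_i\text{ with }F(w,S)\ge\eta_{i-1}.
\]
For fixed $P$ and $\eta'$ this is an open condition on $w$.

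Suppose that $S\in\mathcal S_i$ misses $Z(w)$ but $\operatorname{conv}(S\cup\{P\})$ meets it. Then $P\in Z(w)$, or $P=(X-(1-t)X')/t$ with $X\in Z(w)$, $X'\in S$ and $0<t<1$. By Lemma~\ref{codim}, such $P$ form a semialgebraic set of dimension at most $mn-\kappa(\sigma)+i-1<mn$. So for any $w_1,\dots,w_N\in\mathcal D$, some $P$ in the unit ball is $i$-good for all of them with a positive margin. By compactness of $\mathcal D^N$, a finite set $\mathcal P_i$ of points and a single margin $\eta_i\in(0,\eta_{i-1}]$ suffice for all $N$-tuples.

Every point of $Y$ now has a neighborhood $U$ such that for each $i$, one element of $\mathcal P_i$ is $i$-good with margin $\eta_i$ for all $w_\omega(y)$ with $y\in U\cap Y_\omega$. Theorem~\ref{ostrand} gives locally constant maps $P_i:O_i\to\mathcal P_i$ such that $P_i(y)$ has this property at $y$. Put $X=\sum_i\theta_iP_i$. For $y\in Y_\omega$, induction on $i$ shows that the convex hull $S_i$ of $\{P_l(y):l\le i,\ y\in O_l\}$ satisfies $F(w_\omega(y),S_i)\ge\eta_i$. Since $X(y)\in S_{k+1}$, we may take $\eta=\eta_{k+1}$.
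\end{proof}

\section{Proof of Theorem~\ref{thm4}}\label{dio}

We prove the following more flexible claim.

\begin{proposition}\label{keep}
There is $c=c(m,n,\sigma)\in(0,1]$ with the following property. Let $Y$ be a parameter space with $\dim Y<\kappa(\sigma)$, and let $A:Y\to\Mat$ and $T:Y\to[1,\infty)$ be continuous. Then there is a continuous $A^*:Y\to\Mat$ such that at every point of $Y$
\begin{equation}\label{eq:keep}
\nm{A^*-A}\le2T^{-1-\sigma},\qquad \inf_{Q\ge T}\lambda_1(\Lambda_{A^*}(Q))\ge c\,\lambda_1(\Lambda_A(T)).
\end{equation}
\end{proposition}

\subsection{A strategy for one lattice}\label{strategy}

Choose $C_0\ge1$ such that for all multivectors $w$ and $\nm X,\nm{X'}\le2$ we have
\[
|u(X)w|\le C_0|w|,\qquad |u(X)w-u(X')w|\le C_0\nm{X-X'}\,|w|.
\]
Let $\eta\in(0,1]$ and $L\ge4C_0/\eta$ be given. The projection $\pi$ retains components that $g(Q)$ does not expand, so we cannot afford to lose a constant factor in each step. We therefore measure $w$ by
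\[
|w|_*=\max\Big\{\frac\eta2|w|,\ \min_{\nm X\le2}|\pi u(X)w|\Big\}.
\]
This function is continuous, and $\frac\eta2|w|\le|w|_*\le|w|$.

\begin{lemma}\label{mono}
Let $\nm X\le1$ and $w'=g(L)u(X)w$. Then $|w'|_*\ge|w|_*/C_1$, where $C_1=2C_0L^n/\eta$. If moreover $|\pi u(X)w|\ge\eta|w|$, then $|w'|_*\ge|w|_*$.
\end{lemma}

\begin{proof}
The first claim follows from $|w'|\ge L^{-n}C_0^{-1}|w|$. For the second, let $\nm{X'}\le2$. Then $u(X')w'=g(L)u(X'')w$ with $X''=X+L^{-1-\sigma}X'$, so $|\pi u(X')w'|\ge|\pi u(X'')w|$ by \eqref{eq:pi}. As $\nm{X''}\le2$, this is at least the second term in the definition of $|w|_*$. As $\nm{X''-X}\le\eta/(2C_0)$, it is also at least the first.
\end{proof}

For a rational subspace $V\subseteq\R^d$ of dimension $j\ge1$, let $w_V$ be the wedge product of a basis of $V\cap\Z^d$. For $h\in GL_d(\R)$ put
\[
H_h(V)=C_2^{\,j(d-j)}\,|hw_V|_*,\qquad H_h(0)=1,\qquad C_2=4C_1/\eta.
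\]
Such concave weights are a device of Eskin, Margulis and Mozes \cite{EMM}. By Minkowski's theorem there is $H_0=H_0(d,\eta)\in(0,1]$ such that $\lambda_1(h\Z^d)=1$ implies
\[
H_h(V)\ge H_0\qquad\text{for all }V.
\]
Call $h$ \emph{safe} if these inequalities hold, and call $V\ne0$ \emph{critical} for $h$ if $H_h(V)\le C_1H_0$.

A safe $h$ has at most $d$ critical subspaces, because they are nested. To see this we use the inequality $|hw_{V\cap V'}|\,|hw_{V+V'}|\le|hw_V|\,|hw_{V'}|$, where $|hw_0|=1$, see \cite[Lemma~5.6]{EMM}. If $V,V'$ are not nested, then passing to $V\cap V'$ and $V+V'$ lowers the sum of the exponents $j(d-j)$ by at least $2$. If both were critical, we would get
\[
H_0^2\le H_h(V\cap V')H_h(V+V')\le C_2^{-2}(2/\eta)^2H_h(V)H_h(V')\le H_0^2/4 .
\]

Call $X$ \emph{admissible} for $h$ if $\nm X\le1$ and $|\pi u(X)hw_V|\ge\eta|hw_V|$ for all critical $V$. By Lemma~\ref{mono}, if $h$ is safe and $X$ is admissible, then $g(L)u(X)h$ is safe.

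\begin{lemma}\label{play}
Let $A\in\Mat$, $T\ge1$ and $h_0=\lambda_1(\Lambda_A(T))^{-1}g(T)u(A)$. Suppose $X_t$ is admissible for $h_t$ and $h_{t+1}=g(L)u(X_t)h_t$ for all $t\ge0$. Then
\[
A^*=A+\sum_{t\ge0}(TL^t)^{-1-\sigma}X_t
\]
satisfies \eqref{eq:keep} with some $c=c(m,n,\sigma,\eta,L)\in(0,1]$.
\end{lemma}

\begin{proof}
The first bound is clear. All $h_t$ are safe, so $|z|\ge H_0C_2^{1-d}$ for non-zero $z\in h_t\Z^d$. By \eqref{eq:conj},
\[
\Lambda_{A^*}(TL^t)=\lambda_1(\Lambda_A(T))\cdot u\Big(\sum_{l\ge0}L^{-(1+\sigma)l}X_{t+l}\Big)h_t\Z^d,
\]
and the sum has norm at most $2$. This settles $Q=TL^t$. Intermediate $Q$ cost at most a further factor $L$.
\end{proof}

\subsection{Proof of Proposition~\ref{keep}}

Take $\eta$ from Lemma~\ref{select} with $N=d$, and $L=4C_0/\eta$. The map $h_0(y)$ of Lemma~\ref{play} is continuous. Suppose that $h_t(y)$ is continuous and safe. The sets $Y_V=\{y: V\text{ is critical for }h_t(y)\}$ are closed, and each point lies in at most $d$ of them. They form a locally finite family, as the integral multivectors $w_V$ of critical subspaces are locally bounded. Lemma~\ref{select}, applied to $y\mapsto h_t(y)w_V$, gives a continuous $X_t$ that is admissible everywhere. The series in Lemma~\ref{play} converges uniformly, so $A^*$ is continuous.\qed

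\subsection{Conclusion}\label{concl}

Apply Proposition~\ref{keep} with $T=(2/\varepsilon)^{1/(1+\sigma)}$. By \eqref{eq:conj} and \eqref{eq:level} with $\lambda=c/T$, we get the first claim of Theorem~\ref{thm4} with $c_0=c^{1+\sigma}/2$.

Consider a continuous map from the sphere $S^j$ to $Dio(\sigma)$, where $j\le\kappa(\sigma)-2$. Extend it to a continuous map from the closed ball to $\Mat$. Perturb the extension on the open ball, with $\varepsilon(y)$ the distance to the boundary. The result is a continuous extension with values in $Dio(\sigma)$. So this set is $(\kappa(\sigma)-2)$-connected.

Finally let $(a,b)$ realize $\kappa=\kappa(\sigma)$. The linear subspace
\[
Z_{a,b}=\{A:\ A_{ij}=0\text{ for }i>a,\ j\le b\}
\]
has codimension $b(m-a)$. By Dirichlet's theorem for the upper left block, its elements satisfy $\di{A\q}\le\nm\q^{-b/a}$ infinitely often, where the right hand side is $0$ if $a=0$. So it misses $Dio(\sigma)$. Perturb the unit sphere $S^{\kappa-1}$ of its orthogonal complement slightly into $Dio(\sigma)$. The resulting map is not null-homotopic in $\Mat\setminus Z_{a,b}$, hence not in $Dio(\sigma)$. By the previous paragraph, this also shows that the first claim fails for the open ball of dimension $\kappa$.\qed

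\section{Proof of Theorem~\ref{thm1}}\label{exact}

\subsection{Inserting one approximation}

From now on $\sigma=n/m$, so the lattices $\Lambda_A(Q)$ are unimodular, and $k<\min\{m,n\}=\kappa(\sigma)$. Put $\varphi(t)=t^\sigma\Phi(t)$, which tends to $0$. Call an integer $Q$ a \emph{record} if $\varphi(t)\le\varphi(Q)$ for all $t\ge Q$. There are infinitely many records. For $\lambda\in(0,1]$, call $A$ \emph{$\lambda$-bad} if $\lambda_1(\Lambda_A(Q))\ge\lambda$ for all $Q\ge1$. By \eqref{eq:conj}, a matrix $A^*$ as in \eqref{eq:keep} is $(c/T)$-bad.

The theorem will follow by iterating two lemmas. The first creates an approximation of the right quality at every point of a family. The second shows that it survives when the family is made badly approximable again. It is essential that $\gamma_0$ below does not depend on $B$.

\begin{lemma}\label{place}
For $\lambda\in(0,1]$ there is $\gamma_0\in(0,1]$ such that the following holds for all $\epsilon\in(0,1/2]$, $B\ge1$, and all integers $Q$ that are large in terms of $\lambda,\epsilon,B$. Let $Y$ be a compact metric space with $\dim Y\le k$, and let $A:Y\to\Mat$ be continuous with $\lambda$-bad values. Then there is a continuous $A'$ with $\nm{A'-A}\le\gamma_0^{-1}Q^{-1-\sigma}$ such that at every point of $Y$:
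\begin{itemize}
\item[(P1)] if $0<\nm\q\le BQ$, then $\di{A'\q}\ge\gamma_0\Phi(Q)$ and $\di{A'\q}\ge(1-\epsilon)\min\{\di{A\q},\Phi(\nm\q)\}$;
\item[(P2)] $\di{A'\q}\le(1-\epsilon)\Phi(\nm\q)$ for some $\q$ with $\gamma_0Q\le\nm\q\le BQ$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{recover}
Let $c,\gamma_0\in(0,1]$ and $\epsilon\in(0,1/2]$. Let $Q$ be a large record and put
\[
B=\Big(\frac{2}{\epsilon\gamma_0c^{1+\sigma}}\Big)^{1/\sigma},\qquad Q_1=cBQ\,\varphi(Q)^{-1/(1+\sigma)}.
\]
Assume that the matrices $A,A'$ satisfy {\rm(P1), (P2)}, and that
\[
\nm{A''-A'}\le2Q_1^{-1-\sigma},\qquad \inf_{T\ge Q_1}\lambda_1(\Lambda_{A''}(T))\ge c\,\lambda_1(\Lambda_{A'}(Q_1)).
\]
Then
\begin{itemize}
\item[(E1)] $\di{A''\q}\ge(1-\epsilon)^2\min\{\di{A\q},\Phi(\nm\q)\}$ for all $\q\ne0$;
\item[(E2)] $\di{A''\q}\le(1-\epsilon^2)\Phi(\nm\q)$ for some $\q$ with $\gamma_0Q\le\nm\q\le BQ$.
\end{itemize}
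\end{lemma}

\subsection{Proof of Lemma~\ref{place}}\label{placeproof}

\emph{Step 1: Adapted coordinates.} By Mahler's criterion there is $r=r(\lambda)\ge1$ such that every unimodular lattice with $\lambda_1\ge\lambda$ has distance less than $r$ from each point of $\R^d$. Fix $\rho\ge4nr$ depending only on $\lambda$, and put
\[
Q_0=\frac{4Q}{5\rho},\qquad \Lambda(y)=\Lambda_{A(y)}(Q_0).
\]
Each $(\p,\q)\in\Z^d$ gives a vector $z=z(y)\in\Lambda(y)$ that depends continuously on $y$. We use the letter $z$ for both.

Near any point of $Y$ and for $1\le i\le k+1$, we find a fixed integer vector whose image lies within $r$ of $(0,\rho e_i)$. Here we use $k+1\le n$. Theorem~\ref{ostrand} thus provides $v_i(y)\in\Lambda(y)$ for $y\in O_i$, coming from locally constant integer vectors, with
\[
\nm{v_i-(0,\rho e_i)}<r.
\]
Their denominators satisfy $Q/2\le\nm\q\le Q$. Define
\[
\chi_i=\min\{1,2(k+1)\theta_i\},\qquad \psi_i=\min\{1,\max\{0,2-2(k+1)\theta_i\}\}
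\]
for $i\le k+1$, and $\chi_i=0$, $\psi_i=1$ for $k+1<i\le n$. Then $\psi_i<1$ implies $\chi_i=1$, and at each point some $\psi_i$ vanishes.

Let $J(y)$ be the $n\times n$ matrix with columns $\chi_iv_i^-/\rho+(1-\chi_i)e_i$, and $G(y)$ the $m\times n$ matrix with columns $\chi_iv_i^+$. Both are continuous on $Y$, and $\nm{J-\mathrm{Id}}\le1/4$, $\nm G\le nr$. For $z\in\Lambda(y)$ put
\[
\xi=(\rho J)^{-1}z^-,\qquad \tilde z=(z^+-G\xi,\ \xi).
\]
We have $\nm z\le2\rho\nm{\tilde z}$, so the $\tilde z$ form a lattice with $\lambda_1\ge\lambda/(2\rho)$. It contains $\tilde v_i=(0,e_i)$ for each $i$ in $I'(y)=\{i:\psi_i(y)<1\}$. For $I\subseteq I'(y)$ let $V_I$ be the span of the $(0,e_i)$, $i\in I$. Minkowski's theorem, applied to the lattice generated by these vectors and $\tilde z$, gives $\gamma=\gamma(\lambda)\in(0,1]$ with
\begin{equation}\label{eq:sep}
\tilde z\notin V_I\quad\Longrightarrow\quad \operatorname{dist}(\tilde z,V_I)\ge\gamma .
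\end{equation}
In particular, if $\tilde z\in V_{I'(y)}$, then every non-zero coordinate of $\xi$ has modulus at least $\gamma$. If in addition $z\neq0$, then $\nm\q=Q_0\nm{\rho J\xi}\ge\gamma Q/2$.

\smallskip
\emph{Step 2: Ordinary vectors.} From now on we only consider $z\ne0$ with $\nm\q\le BQ$. For these $\nm\xi\le2B$. Put $\epsilon_1=\gamma/(8B)$ and $I(y)=\{i:\psi_i(y)\le\epsilon_1\}$. Call $z$ \emph{special} at $y$ if $\tilde z\in V_{I(y)}$, and \emph{ordinary} otherwise. Let $E$ be the $m\times n$ matrix with $E_{ii}=1$ for $i\le k+1$ and all other entries $0$. Here we use $k+1\le m$. Define the diagonal matrices $\Psi=\operatorname{diag}(\psi_i)$ and $\Psi'=\operatorname{diag}(\max\{\psi_i-\epsilon_1,0\})$, and let
\[
f_z=(f_z^+,f_z^-)=(\tilde z^++E\Psi\xi,\ \Psi'\xi)\in\R^d .
\]
We claim that $\nm{f_z}\ge\gamma\epsilon_1$ for ordinary $z$. By \eqref{eq:sep}, one of three cases occurs.
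\begin{itemize}
\item $|\xi_i|\ge\gamma$ for some $i\notin I'(y)$. Then $\nm{f_z^-}\ge(1-\epsilon_1)\gamma$.
\item $\nm{\tilde z^+}\ge\gamma$. Then $\nm{f_z^+-Ef_z^-}\ge\gamma-2B\epsilon_1=3\gamma/4$.
\item $\tilde z\in V_{I'(y)}$ and $|\xi_i|\ge\gamma$ for some $i\in I'(y)\setminus I(y)$. Then $\nm{f_z^+}\ge\psi_i|\xi_i|\ge\gamma\epsilon_1$.
\end{itemize}
As $\epsilon_1\le1/8$, the claim follows.

Let $Y_z=\{y:\gamma\epsilon_1\le\nm{f_z(y)}\le4B\}$. On $Y_z$ the norm of $z(y)$ is bounded in terms of $\lambda,B$. So these closed sets form a locally finite family, and each point lies in at most $N(\lambda,B)$ of them. Apply Lemma~\ref{select} to the vectors $f_z$ and call the resulting map $X'$. For vectors, $\pi u(X')f_z=(f_z^++X'f_z^-,0)$. If $\nm{f_z}>4B$, then $\nm{f_z^++X'f_z^-}\ge2B$, since $\nm{f_z^-}\le2B$. Hence there is $\eta_*=\eta_*(\lambda,B)>0$, independent of $Q$, with
\begin{equation}\label{eq:ord}
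\nm{f_z^++X'f_z^-}\ge2\eta_*\qquad\text{for all ordinary }z.
\end{equation}

\smallskip
\emph{Step 3: Special vectors.} For $z$ with $\tilde z\in V_{I'(y)}$ put
\[
t_z=(1-\epsilon)Q_0^\sigma\Phi(\nm\q),\qquad \delta_z(y)=\min_{i:\,\xi_i\ne0}\Big(\frac{t_z}{|\xi_i|}-\psi_i(y)\Big),
\]
and let $\delta(y)$ be the maximum of these $\delta_z(y)$. Since $\nm\q\ge\gamma Q/2$, assumption \eqref{eq:small} shows that $t_z\to0$ uniformly as $Q\to\infty$. So we may assume $t_z/\gamma\le\epsilon_1$ and $\delta\le\min\{1,\eta_*/(2B)\}$. Taking $z=v_i$ with $\psi_i(y)=0$ and using \eqref{eq:R}, we find
\begin{equation}\label{eq:delta}
\delta(y)\ge\frac{Q_0^\sigma\Phi(Q)}{2C_\Phi}>0 .
\end{equation}

The function $\delta$ is continuous. Indeed, $\tilde z\in V_{I'(y)}$ means $z=\sum\xi_iv_i$, with $\psi_i(y)<1$ for all $i$ involved. For fixed $z$ this is an open condition on $y$, and $\xi$ is locally constant there. Moreover $\delta_z(y)\ge0$ forces $\psi_i(y)\le\epsilon_1$ for all $i$ involved, so the set $\{\delta_z\ge0\}$ is closed in $Y$. Thus $\max\{\delta_z,0\}$, extended by zero, is continuous. Only finitely many $z$ occur, and $\delta$ is the maximum of these functions.

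Now set
\[
X=\big(-G+E\Psi+\delta E+X'\Psi'\big)(\rho J)^{-1},\qquad A'=A+Q_0^{-1-\sigma}X .
\]
Then $\nm X\le(nr+3)\cdot4/(3\rho)\le2$, and
\[
Q_0^\sigma(A'\q-\p)=z^++Xz^-=f_z^++X'f_z^-+\delta E\xi .
\]
For special $z$ the norm of this vector equals $\max_i(\psi_i+\delta)|\xi_i|$. With \eqref{eq:ord} and the definition of $\delta$ we obtain
\begin{equation}\label{eq:dich}
\nm{z^++Xz^-}\ge
\begin{cases}
\eta_*,&z\text{ ordinary},\\
\max\{t_z,\gamma\delta\},&z\text{ special}.
\end{cases}
\end{equation}
A vector $z$ with $\delta_z(y)=\delta(y)$ is special and satisfies $\nm{z^++Xz^-}=t_z$.

\smallskip
\emph{Step 4: Verification.} Let $\gamma_0=\min\{\gamma/(2C_\Phi),\ \frac12(4/(5\rho))^{1+\sigma}\}$. The bound on $\nm{A'-A}$ and (P2) follow. The first part of (P1) follows from \eqref{eq:dich}, using \eqref{eq:delta} for special $z$ and $\varphi(Q)\to0$ for ordinary $z$.

For the second part, choose $\epsilon_2=\epsilon_2(\lambda,\epsilon)>0$ so small that $0<\nm\q<\epsilon_2Q$ implies
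\[
\nm{(A'-A)\q}\le\epsilon\lambda^{1+\sigma}\nm\q^{-\sigma}\le\epsilon\di{A\q},
\]
where we used \eqref{eq:level}. For such $\q$ we are done. If $\epsilon_2Q\le\nm\q\le BQ$ and $Q$ is large, then $Q_0^\sigma\Phi(\nm\q)\le\eta_*$ by \eqref{eq:small}. So both cases of \eqref{eq:dich} give $\nm{A'\q-\p}\ge(1-\epsilon)\Phi(\nm\q)$.\qed

\subsection{Proof of Lemma~\ref{recover}}

Put $\nu=\varphi(Q)^{1/(1+\sigma)}$, so that $Q_1=cBQ/\nu$. We claim $\lambda_1(\Lambda_{A'}(Q_1))\ge\nu/c$. If $\nm\q>BQ$, then $\nm\q/Q_1>\nu/c$. If $0<\nm\q\le BQ$, then by (P1)
\[
Q_1^\sigma\di{A'\q}\ge\gamma_0(cB)^\sigma\nu\ge\nu/c .
\]
Vectors with $\q=0$ have norm at least $Q_1^\sigma\ge\nu/c$, as $Q$ is large. This proves the claim.

Hence $\lambda_1(\Lambda_{A''}(T))\ge\nu$ for $T\ge Q_1$. If $\nm\q>BQ$, then $\nm\q\ge\nu Q_1$, and \eqref{eq:level} gives
\[
\nm\q^\sigma\di{A''\q}\ge\varphi(Q)\ge\varphi(\nm\q),
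\]
because $Q$ is a record. This is (E1) for such $\q$. If $0<\nm\q\le BQ$, then
\[
\nm{(A''-A')\q}\le2BQ\,Q_1^{-1-\sigma}=\epsilon\gamma_0\Phi(Q)\le\epsilon\di{A'\q}.
\]
So (P1) implies the rest of (E1), and (P2) implies (E2).\qed

\subsection{Conclusion}\label{limit}

Let $k=\dim Y$ and exhaust $Y$ by compact sets $Y_1\subseteq Y_2\subseteq\cdots$. We construct continuous maps $A_\ell:Y\to\Mat$ such that on each compact set, all values of $A_\ell$ are $\lambda$-bad for a common $\lambda$. We also construct numbers $r_\ell>0$. Proposition~\ref{keep} provides such a map $A_1$ with $\nm{A_1-A}\le\varepsilon/2$.

Given $A_\ell$, put
\[
\epsilon_\ell=2^{-\ell},\qquad \varepsilon_\ell(y)=2^{-\ell-2}\min\{\varepsilon(y),r_1,\dots,r_{\ell-1}\}.
\]
Take $\gamma_0$ from Lemma~\ref{place} for the restriction of $A_\ell$ to $Y_\ell$, and then $B$ from Lemma~\ref{recover} with $\epsilon=\epsilon_\ell$. Choose a record $Q\ge\ell/\gamma_0$ so large that both lemmas apply and that $\gamma_0^{-1}Q^{-1-\sigma}$ and $2Q_1^{-1-\sigma}$ are at most $\min_{Y_\ell}\varepsilon_\ell$.

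Lemma~\ref{place} yields $A'$ on $Y_\ell$. By Tietze's theorem and radial truncation of $A'-A_\ell$, extend it to $Y$ with $\nm{A'-A_\ell}\le\varepsilon_\ell$. Let $A_{\ell+1}$ be the result of Proposition~\ref{keep} applied to $A'$ and
\[
T(y)=\max\{Q_1,\ (2/\varepsilon_\ell(y))^{1/(1+\sigma)}\}.
\]
Then $A_{\ell+1}(y)$ is $(c/T(y))$-bad and $\nm{A_{\ell+1}-A_\ell}\le2\varepsilon_\ell$. On $Y_\ell$ we have $T=Q_1$, so (E1) and (E2) hold there for $A=A_\ell$ and $A''=A_{\ell+1}$. Put
\[
r_\ell=\epsilon_\ell^2\,(BQ)^{-1}\min_{t\le BQ}\Phi(t).
\]

The $A_\ell$ converge uniformly to a continuous $A^*$ with $\nm{A^*-A}\le\varepsilon$ and $\nm{A^*-A_{\ell+1}}\le r_\ell$. Fix $y$ and any $\ell$ with $y\in Y_\ell$. By (E2) and the choice of $r_\ell$, there is $\q$ with $\nm\q\ge\ell$ and $\di{A^*(y)\q}\le\Phi(\nm\q)$. Hence $A^*(y)\in W(\Phi)$. On the other hand, iterating (E1) gives
\[
\di{A^*(y)\q}\ge\prod_{j\ge\ell}(1-\epsilon_j)^2\cdot\min\{\di{A_\ell(y)\q},\Phi(\nm\q)\},\qquad \q\ne0 .
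\]
As $A_\ell(y)$ is badly approximable, \eqref{eq:small} shows that the minimum equals $\Phi(\nm\q)$ for all but finitely many $\q$. The product tends to $1$ as $\ell\to\infty$. So $A^*(y)\in Exact(\Phi)$.\qed

\section{Proof of Theorem~\ref{thm2}}

\subsection{The proof}

Claim (a) follows from Theorem~\ref{thm1} by the extension argument of \S~\ref{concl}. That argument applies to any set containing $Exact(\Phi)$, since the perturbed map sends the whole open ball into $Exact(\Phi)$.

For (b) let $\dim K=mn-j$ with $j<\min\{m,n\}$. If $j=0$, then $K$ has an interior point, and Theorem~\ref{thm1} with $Y$ a point suffices. For $j\ge1$ we use Alexandroff's theorem on obstructions \cite{Alex}: for a compact $K\subseteq\R^N$ of dimension $N-j$ there is an open ball $U$ such that the reduced homology group $\tilde H_{j-1}(U\setminus K;\Z)$ is non-zero.

A cycle representing a non-zero class bounds a chain in $U$. This chain is carried by a continuous map from a finite $j$-dimensional complex to $U$. Perturb the map slightly into $Exact(\Phi)$. The new boundary is homologous to the old one in $U\setminus K$, so the new map must meet $K$. The claim on manifolds follows by taking for $K$ a small closed disc in the manifold.\qed

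\subsection{Verification of Remark~\ref{rem}}\label{sharp}

Recall the subspaces $Z_{a,b}$ from \S~\ref{concl}. The subspace $Z_{0,1}$ has codimension $m$ and misses $Bad(\Phi)$ for every $\Phi$. The subspace $Z_{m-1,n}$ has codimension $n$ and misses $Bad(\Phi)$ if $t^{n/(m-1)}\Phi(t)\to\infty$. So in both cases of the remark, Theorems~\ref{thm2}(b) and~\ref{thm3} fail in codimension $\min\{m,n\}$. The linking argument of \S~\ref{concl} shows that neither $Exact(\Phi)$ nor $Bad(\Phi)$ is $(\min\{m,n\}-1)$-connected. Hence Theorem~\ref{thm1} is sharp as well.

\section{Proof of Theorem~\ref{thm3}}

Let $s_0=mn-k$ and fix $\epsilon_0\in(0,1/2)$. Let $\mathcal T$ be the tangent space at some $A_0\in\mathcal M$. Then $\mathcal Te_i=\R^m$ for some $i$. Otherwise $\mathcal T^\perp$ would contain, for each $i$, a non-zero matrix supported in column $i$, forcing $k\ge n$. Say $i=1$. We work in a small compact neighborhood of $A_0$ in $\mathcal M$, which is a graph over $\mathcal T$ with derivative as small as we please.

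We build a tree of points of $\mathcal M$. All nodes of one generation have the same \emph{radius} $R$ and the same number of children. The children have a radius $R'\le R/2$, lie within $4R$ of their parent and are $20R'$-separated. So the closed balls of radius $8R$ around the nodes are nested, and disjoint within each generation. The root is $A_0$, with a small radius. There are two kinds of steps.

\subsection{Steps of the first kind}

These are the steps of Lemma~\ref{play}, carried out inside $\mathcal M$. By Lemma~\ref{codim}, each $Z(w)$ has dimension less than $\dim\mathcal T$. By compactness there is thus $\eta\in(0,1]$ such that for any $w_1,\dots,w_d\in\mathcal D$, some $X\in\mathcal T$ with $\nm X\le1/4$ satisfies $|\pi u(X)w_i|\ge4\eta$ for all $i$. All matrices within $\eta/(2C_0)$ of $X$ then have norm at most $1$ and satisfy these bounds with $\eta$ in place of $4\eta$.

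Consider a node $A$ of radius $R=(TL^t)^{-1-\sigma}$, with its safe matrix $h_t$. If our neighborhood is small in terms of $\eta$, then the admissible $X$ with $A+RX\in\mathcal M$ contain a graph over a ball in $\mathcal T$ of radius $\gg\eta$. This radius is independent of $L$. So we can fix $L$ such that, with $R'=RL^{-1-\sigma}$, at least
\[
(R/R')^{s_0-\epsilon_0}
\]
of these points $A+RX$ are $20R'$-separated. They are the children of $A$. Let $c$ be the constant of Lemma~\ref{play} for these $\eta$ and $L$.

\subsection{Steps of the second kind}

We need the following version of Lemma~\ref{place}.

\begin{lemma}\label{place2}
For $\lambda\in(0,1]$ there are $\rho,\gamma_0>0$, and for $B\ge1$ there is $\eta_*=\eta_*(\lambda,B)>0$, such that the following holds for $\epsilon\in(0,1/2]$ and $Q$ large in terms of $\lambda,\epsilon,B$. Let $Q_0=4Q/(5\rho)$ and let $A$ be a $\lambda$-bad point of our neighborhood. Then the set of $X$ with $\nm X\le2$ for which $A'=A+Q_0^{-1-\sigma}X$ lies in $\mathcal M$ and satisfies {\rm(P1), (P2)} contains a $2$-bi-Lipschitz image of a ball of dimension $s_0-m$ and radius $\eta_*$.
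\end{lemma}

\begin{proof}
As in \S~\ref{placeproof}, choose $v\in\Lambda_A(Q_0)$ within $r$ of $(0,\rho e_1)$. Let $\mathcal T_A$ be the tangent space at $A$. If $\rho$ is a large multiple of $r$, then $X\mapsto Xv^-/\rho$ maps $\mathcal T_A$ onto $\R^m$ with a uniformly bounded right inverse, and some $X_0\in\mathcal T_A$ with $\nm{X_0}\le1/2$ solves $v^++X_0v^-=0$. The space $\mathcal T'=\{X\in\mathcal T_A:Xv^-=0\}$ has dimension $s_0-m$.

Among the non-zero lattice vectors with $\nm\q\le BQ$, call the real multiples $z=\xi v$ special and the others ordinary. As in \eqref{eq:sep} there is $\gamma=\gamma(\lambda)\in(0,1]$ such that $|\xi|\ge\gamma$ for special $z$, and $u(X_0)z$ has distance at least $\gamma$ from the line $0\times\R v^-$ for ordinary $z$.

For ordinary $z$, the affine map $X_1\mapsto z^++(X_0+X_1)z^-$ reaches norm at least $\gamma$ on the unit ball of $\mathcal T'$. If it does not do so at $0$, then $\operatorname{dist}(z^-,\R v^-)\ge\gamma$. Take a linear form $\phi$ of norm one with $\phi(v^-)=0$ and $\phi(z^-)\ge\gamma$. As $k<m$, the space $\R^m\otimes\phi$ contains an element of $\mathcal T_A$ of norm one. It lies in $\mathcal T'$, and it or its negative is a suitable $X_1$.

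At most $N(\lambda,B)$ of these affine maps take a value of norm less than $1$ on the unit ball, and their coefficients are bounded in terms of $\lambda,B$. By compactness, all the maps have norm at least $2\eta_*$ on some ball of radius $\eta_*=\eta_*(\lambda,B)$ inside the unit ball.

Let $\delta$ be the maximum of $t_z/|\xi|$ over the special $z$, with $t_z$ as in \S~\ref{placeproof}. It satisfies \eqref{eq:delta} and tends to $0$ as $Q\to\infty$. The manifolds $Q_0^{1+\sigma}(\mathcal M-A)$ converge to $\mathcal T_A$ in the $C^1$ sense on bounded sets, uniformly in $A$. By the implicit function theorem they contain solutions $X=X_0+X_1+o(1)$ of
\[
v^++Xv^-=\delta e_1,
\]
parametrized by $X_1$ in the unit ball of $\mathcal T'$, with an error that is uniformly small in $C^1$ norm. For $X_1$ in the small ball found above and large $Q$, we get \eqref{eq:dich}, and the norm equals $t_z$ for some special $z$. Step 4 of \S~\ref{placeproof} now gives (P1) and (P2).
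\end{proof}

\subsection{Conclusion}

Choose $t_j\to\infty$ realizing the lower limit $\tau$, and let $Q\ge t_j$ maximize $\varphi$ on $[t_j,\infty)$. Such $Q$ are records. If $\tau<\infty$, they satisfy $\Phi(Q)\ge Q^{-\tau-o(1)}$, because $\tau\ge\sigma$. We only use these records.

Stage $\ell$ starts from a generation of radius $T^{-1-\sigma}$, and we start Lemma~\ref{play} afresh at each of its nodes. Put $\lambda=c/T$ and $\epsilon=2^{-\ell}$. Take $\rho,\gamma_0$ from Lemma~\ref{place2}, then $B$ from Lemma~\ref{recover}, and then a very large $Q$. Perform steps of the first kind down to the last generation of radius $R\ge Q_0^{-1-\sigma}$.

For each node of that generation, fix one infinite continuation by such steps. Its limit $A_\ell\in\mathcal M$ is $\lambda$-bad and lies within $2R$ of the node. As children of the node we take $20R'$-separated points $A'$ from Lemma~\ref{place2} applied to $A_\ell$, where $R'=Q_1^{-1-\sigma}$. There are at least $c_\ell(R/R')^{s_0-m}$ of them, and
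\begin{equation}\label{eq:radii}
R\asymp Q^{-1-\sigma},\qquad R'\asymp\Phi(Q)/Q .
\end{equation}
Here $c_\ell\in(0,1]$ and the implied constants are independent of $Q$. Stage $\ell+1$ starts from these children, with $T=Q_1$.

Along any infinite branch, consecutive points $A_\ell,A_{\ell+1}$ satisfy (E1) and (E2), by Lemmas~\ref{play} and~\ref{recover}. If the $Q$ increase fast enough, the argument at the end of \S~\ref{limit} shows that the limit of the branch lies in $Exact(\Phi)\cap\mathcal M$.

Let $\mu$ be the probability measure on the set of limits that gives equal mass $\mu_R$ to all nodes of radius $R$. For the radii in \eqref{eq:radii}, a large choice of $Q$ ensures $c_\ell^{-1}\mu_R\le R^{s_0-2\epsilon_0}$. A ball $U$ of radius $x\in[R',R]$ meets the balls of $O(1)$ nodes of radius $R$, and those of $O((x/R')^{s_0-m})$ of their children. Hence
\begin{equation}\label{eq:frost}
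\mu(U)\ll c_\ell^{-1}\mu_R\,(x/R)^{s_0-m}\le x^{s_0-m}R^{m-2\epsilon_0}\le x^{s},\qquad s=s(\tau)-k-3\epsilon_0 .
\end{equation}
For $\tau<\infty$, the last inequality follows from $R\le R'^{\,(1+\sigma)/(1+\tau)-o(1)}$ and $m(1+\sigma)=m+n$. For $\tau=\infty$ it is clear.

The same computation gives $\mu_{R'}\le R'^{\,s}$. Since $s\le s_0-\epsilon_0$, steps of the first kind preserve this inequality, and they change the radius by a fixed factor. So $\mu(U)\ll x^s$ for all balls $U$ of small radius $x$. The mass distribution principle yields $\dim_H(Exact(\Phi)\cap\mathcal M)\ge s$.

Finally, \eqref{eq:frost} with $x=R$ shows that the upper local dimension of $\mu$ is at least $s_0-2\epsilon_0$ everywhere. Hence $\dim_P(Exact(\Phi)\cap\mathcal M)\ge s_0-2\epsilon_0$, see \cite[Proposition~2.3]{Fal2}, while $\dim_P\mathcal M=s_0$. Letting $\epsilon_0\to0$ completes the proof.\qed

\begin{thebibliography}{99}

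\bibitem{ABRS} M. Aka, E. Breuillard, L. Rosenzweig, N. de Saxc\'e. Diophantine approximation on matrices and Lie groups. \emph{Geom. Funct. Anal.} 28 (2018).

\bibitem{Alex} P. Alexandroff. Dimensionstheorie. Ein Beitrag zur Geometrie der abgeschlossenen Mengen. \emph{Math. Ann.} 106 (1932).

\bibitem{BF} P. Bandi, R. Fregoli. On the Hausdorff dimension of weighted exactly approximable vectors. arXiv:2601.12121.

\bibitem{BdS} P. Bandi, N. de Saxc\'e. Hausdorff dimension and exact approximation order in $\R^n$. Preprint (2023).

\bibitem{BD} J. D. Bovey, M. M. Dodson. The Hausdorff dimension of systems of linear forms. \emph{Acta Arith.} 45 (1986).

\bibitem{Bug} Y. Bugeaud. Sets of exact approximation order by rational numbers. \emph{Math. Ann.} 327 (2003).

\bibitem{BM} Y. Bugeaud, C. G. Moreira. Sets of exact approximation order by rational numbers III. \emph{Acta Arith.} 146 (2011).

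\bibitem{CH} J. Chaika, S. Hensel. Path-connectivity of the set of uniquely ergodic and cobounded foliations. Preprint (2019).

\bibitem{DFSU} T. Das, L. Fishman, D. Simmons, M. Urba\'nski. A variational principle in the parametric geometry of numbers. \emph{Adv. Math.} 437 (2024), 109435.

\bibitem{Eng} R. Engelking. \emph{Dimension theory.} North-Holland, 1978.

\bibitem{EMM} A. Eskin, G. Margulis, S. Mozes. Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture. \emph{Ann. of Math.} 147 (1998).

\bibitem{Fal} K. Falconer. \emph{Fractal geometry: mathematical foundations and applications.} Wiley, 1990.

\bibitem{Fal2} K. Falconer. \emph{Techniques in fractal geometry.} Wiley, 1997.

\bibitem{HLW} Y. He, B. Li, B. Wang. Hausdorff dimension for exactly approximable matrices. arXiv:2610.03442.

\bibitem{HLW2} Y. He, B. Li, B. Wang. Fourier dimension for exactly approximable matrices. arXiv:2610.23680.

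\bibitem{Hin} R. Hines. Badly approximable numbers over imaginary quadratic fields. \emph{Acta Arith.} 190 (2019).

\bibitem{Jar} V. Jarn\'ik. \"Uber die simultanen diophantischen Approximationen. \emph{Math. Z.} 33 (1931).

\bibitem{KLWZ} H. Koivusalo, J. Levesley, B. Ward, X. Zhang. The dimension of the set of $\psi$-badly approximable points in all ambient dimensions: on a question of Beresnevich and Velani. \emph{Int. Math. Res. Not.} (2024).

\bibitem{LS} C. Leininger, S. Schleimer. Hyperbolic spaces in Teichm\"uller spaces. \emph{J. Eur. Math. Soc.} 16 (2014).

\bibitem{Sch} J. Schleischitz. The set of $\Phi$ badly approximable matrices has full Hausdorff dimension. arXiv:2312.14559.

\bibitem{Schm} W. M. Schmidt. Badly approximable systems of linear forms. \emph{J. Number Theory} 1 (1969).

\bibitem{Schr} V. Schroeder. Bounded geodesics in manifolds of negative curvature. \emph{Math. Z.} 235 (2000).

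\bibitem{Usp} V. V. Uspenskij. A selection theorem for $C$-spaces. \emph{Topology Appl.} 85 (1998).

\end{thebibliography}

\end{document}
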